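# Slow Relaxation of the Magnetization in the Infinite Volume Sherrington–Kirkpatrick Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the single-spin equations for parallel heat-bath dynamics [1] indicate that the magnetization of the SK model decays algebraically after a quench into the glassy phase. We prove a lower bound for this relaxation at every temperature $0<T<T_g$: at even times $m(t)\ge e^{-A(1+L(t))}$, where $L(t)$ sums the square roots of the free energy losses in the first $t$ steps. Without further assumption this gives $m(t)\ge e^{-o(\sqrt t)}$, and it shows that the free energy cannot approach its equilibrium value faster than $1/t$. If the free energy approaches its limit as $1/t$, the magnetization is bounded below by a power law. If it does so with a larger exponent, the remanent magnetization is strictly positive.

## 1. Introduction

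At infinite volume, the parallel dynamics of the SK model reduces to the motion of one spin driven by a Gaussian noise and a retarded self-interaction [2, 3]. Ferraro [1] extended this description to positive temperature and simulated it up to $t=200$. Below $T_g=1$ he found $m(t)\sim t^{-\delta}$ with $\delta\simeq T/T_g$, and an algebraic relaxation of the energy with an exponent of roughly $0.7$ to $1$.

Later simulations supported this value of $\delta$ [4], while at $T_g$ itself the exponent was found to be $5/4$ [5]. The analytical theory of aging [6] assumes that $m(t)\to0$. More recent simulations of mean field spin glasses suggest instead that the initial condition is never completely forgotten [7].

The rigorous results concern other regimes. The single-spin equations have been proved on every finite time interval [8]. For sequential dynamics, recent preprints give a spectral gap for $T>T_g$ and treat the critical point on time scales growing with the volume [9]. Mixing from the worst initial state is exponentially slow at low temperature [10]. To our knowledge, even an exponential decay of $m(t)$ after a quench below $T_g$ had not been excluded.

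Our aim is a bound that holds at all times and in the whole glassy phase. Let $D(t)$ be the excess free energy density over equilibrium, in units of $T$. We prove that at even times

$$
m(t)\ \ge\ e^{-A\,(1+L(t))},\qquad L(t)=\sum_{s=1}^{t}\sqrt{2\,[D(s-1)-D(s)]},
$$

where $A$ depends only on $T$. No aging ansatz or replica argument is used. The inequality says that forgetting the initial state requires dissipation, so the two relaxation laws are not independent. It is one-sided and does not determine $\delta$.

The closest earlier work is that of Cugliandolo, Dean and Kurchan [11], who bounded the violation of the fluctuation–dissipation theorem (FDT) by the square root of the entropy production. Our Lemma 2 is a discrete version of their inequality. It controls only time windows on which $L$ varies little. The new steps are to prove that a finite amount of response crosses every such window, and to chain the windows with a loss of only a constant factor each.

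Section 2 defines the process and the free energy. Section 3 establishes the long-term memory of the response. Section 4 derives the bound and its consequences.

## 2. The single-spin process and the free energy

Let $J$ be a symmetric $N\times N$ matrix with zero diagonal and independent $N(0,1/N)$ entries above it. Put $\beta=1/T$ and $h(t)=J\sigma(t)$. The parallel heat-bath dynamics has transition probabilities

$$
P(\sigma,\tau)=\prod_i\frac{e^{\beta\tau_i(J\sigma)_i}}{2\cosh\beta(J\sigma)_i}.
$$

It is reversible with respect to $\pi(\sigma)\propto\prod_i\cosh\beta(J\sigma)_i$. The pair measure $\pi(\sigma)P(\sigma,\tau)\propto e^{\beta\sigma\cdot J\tau}$ is the Gibbs measure of the Little model used in [1].

We draw $\sigma(0)$ uniformly. The gauge transformation $J_{ij}\to\sigma_i(0)J_{ij}\sigma_j(0)$ turns this into the fully magnetized start of [1], and turns the overlap with $\sigma(0)$ into the magnetization.

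**The limit process.** For every fixed $n$, the empirical distribution over $i$ of $(\sigma_i(t),h_i(t))_{t\le n}$ converges weakly, in probability, to the law of

$$
h_t=\eta_t+\sum_{s<t}K_{t,s}\sigma_s,\qquad \sigma_{t+1}=\operatorname{sign}(h_t+T\xi_t). \tag{1}
$$

Here $\sigma_0$ is uniform on $\pm1$, the $\xi_t$ are independent with density $\frac12\operatorname{sech}^2\xi$, and $\eta$ is a centered Gaussian process. These three sources of randomness are independent. The kernels are fixed by

$$
\mathbb E\,\eta_t\eta_s=C_{t,s}:=\mathbb E\,\sigma_t\sigma_s,\qquad
\mathbb E\,\sigma_t\eta_r=\sum_{s<t}K_{t,s}C_{s,r}. \tag{2}
$$

These are the heat-bath equations of [1], and the convergence is the one-block case of [8]. The matrix in [8] also has a diagonal, whose norm tends to zero. Since $\|J\|$ is bounded and $\xi_t$ has a bounded density, removing it changes a vanishing fraction of the spins in finitely many steps.

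Each spin has positive conditional variance given the past, so the finite sections of $C$ are invertible and (2) determines $K$. We set $K_{t,s}=0$ for $s\ge t$.

By induction on time, the law is invariant under reversal of the spins at even times together with the fields and noises at odd times. Hence, as in [1, 2],

$$
C_{t,s}=0\ \text{ for odd } t-s,\qquad K_{t,s}=0\ \text{ for even } t-s .
$$

The magnetization is $m(t)=C_{t,0}$, and only even $t$ is of interest.

**The free energy.** Let $\mu_t$ be the law of $\sigma(t)$ given $J$ and $\sigma(0)$, and define

$$
D_N(t)=N^{-1}\,\mathbb E\,\mathrm{KL}(\mu_t\,\|\,\pi),
$$

where KL is relative entropy. Then $NT D_N(t)$ is the mean amount by which the free energy of the pair $(\sigma(t),\sigma(t+1))$, namely its energy minus $T$ times its entropy, exceeds the equilibrium value.

The function $D_N$ is nonnegative and nonincreasing, and $D_N(0)\le\ln2+\beta\,\mathbb E\|J\|$. We let $D$ be its pointwise limit along any convergent subsequence of sizes, and put

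$$
\nu_s=\sqrt{2[D(s-1)-D(s)]},\qquad L(t)=\sum_{s=1}^t\nu_s .
$$

In particular $\sum_s\nu_s^2<\infty$. We shall also use

$$
D(t)\ge \tfrac12\, m(t)^2. \tag{3}
$$

To see this, work in the fully magnetized gauge. By joint convexity, averaging $\mu_t$ and $\pi$ over $J$ can only lower their relative entropy. The average of $\pi$ is uniform, by gauge symmetry. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals, so Pinsker's inequality gives (3).

## 3. Response and long-term memory

From now on $0<T<1$ is fixed. We write $\langle X,Y\rangle=\mathbb E XY$ and $\|X\|^2=\mathbb E X^2$.

### 3.1 Positivity

By (2), the map $U:\sigma_t\mapsto\eta_t$ extends to an isometry from the closed linear span of the spins into $L^2$. Its adjoint is a contraction, and $U^*\sigma_t=\sum_sK_{t,s}\sigma_s$. Thus $h_t=U\sigma_t+U^*\sigma_t$ and $\|h_t\|\le2$.

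Let $M_r=\sigma_{r+1}-\tanh\beta h_r$. These variables are orthogonal and have norm at most one.

On a finite time interval, the joint density of spins and fields is proportional to

$$
\exp\Big[-\tfrac12(h-K\sigma)\cdot C^{-1}(h-K\sigma)\Big]\prod_r\frac{e^{\beta\sigma_{r+1}h_r}}{\cosh\beta h_r}.
$$

Let $\Psi$ be a bounded function of finitely many spins and fields, with bounded continuous derivatives in the fields. Integration by parts in $h$ gives

$$
U^*\Psi=\sum_r\Big(w_r(\Psi)+\mathbb E\frac{\partial\Psi}{\partial h_r}\Big)\sigma_r,
\qquad w_r(\Psi):=\beta\langle M_r,\Psi\rangle . \tag{4}
$$

For a given $r$, a superscript $\pm$ denotes the value obtained by forcing $\sigma_{r+1}=\pm1$ and continuing (1) with the same noises. Averaging over $\xi_r$ gives

$$
w_r(\Psi)=\frac\beta2\,\mathbb E\big[\operatorname{sech}^2(\beta h_r)\,(\Psi^+-\Psi^-)\big]. \tag{5}
$$

By (4), $K_{t,r}=w_r(\sigma_t)$. Consequently

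$$
K_{t+1,r}=w_r(\tanh\beta h_t)\quad(r<t),\qquad
K_{t+1,t}=\beta\,\mathbb E\operatorname{sech}^2\beta h_t\ \ge\ \kappa, \tag{6}
$$

where $\kappa=\frac34\beta\operatorname{sech}^2(4\beta)<1$. The last bound is Chebyshev's inequality for $h_t$.

**Lemma 1.** *All entries of $K$ and $C$ are nonnegative. Every spin and field is a nondecreasing function of $\sigma_0$, of the noises, and of any forced earlier spin.*

*Proof.* Suppose that $K$ and $C$ are nonnegative up to time $t$. Then (1) is monotone up to the computation of $\sigma_{t+1}$, so $K_{t+1,r}\ge0$ by (5).

By Pitt's theorem [13], nondecreasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated. This remains true when the independent variables $\sigma_0$ and $\xi_r$ are adjoined. The spins are centered, so $C_{t+1,s}\ge0$. ∎

This monotonicity is familiar from majority dynamics on trees, whose large degree limit is the zero temperature version of (1) [12]. We shall often use the following consequence of $C\ge0$:

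$$
0\le x_r\le x'_r\ \text{ for all }r\quad\Longrightarrow\quad
\max_r x_r\le\Big\|\sum_r x_r\sigma_r\Big\|\le\Big\|\sum_r x'_r\sigma_r\Big\|\le\sum_r x'_r. \tag{7}
$$

### 3.2 Approximate FDT and the plateau

**Lemma 2.** *Let $s\ge1$, and let $\Psi$ be a bounded continuous function of finitely many spins and fields at times $\ge s$. Then*

$$
|\langle\sigma_{s-1}-\tanh\beta h_s,\Psi\rangle|\le\nu_s\|\Psi\|. \tag{8}
$$

*Equivalently,*

$$
\big|w_s(\Psi)-\beta\langle\sigma_{s+1}-\sigma_{s-1},\Psi\rangle\big|\le\beta\nu_s\|\Psi\|. \tag{9}
$$

*Proof.* At finite $N$, let $Q$ be the law of $\sigma(s-1)$ given $J$, $\sigma(0)$ and $\sigma(s)$. Reversibility and the chain rule for relative entropy give

$$
N[D_N(s-1)-D_N(s)]=\mathbb E\,\mathrm{KL}\big(Q\,\|\,P(\sigma(s),\cdot)\big).
$$

Since $P(\sigma(s),\cdot)$ is a product measure, Pinsker's inequality bounds the right side below by $\frac12\sum_i\mathbb E v_i^2$, where

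$$
v_i=\mathbb E_Q\,\sigma_i(s-1)-\tanh\beta h_i(s).
$$

Let $\Psi_i$ be $\Psi$ evaluated at site $i$. By the Markov property,

$$
\mathbb E[(\sigma_i(s-1)-\tanh\beta h_i(s))\Psi_i]=\mathbb E[v_i\Psi_i].
$$

Average over $i$, apply the Cauchy–Schwarz inequality, and let $N\to\infty$. ∎

Let $a\le b\le t$ have the same parity. Summing (9) with $\Psi=\sigma_t$, and then using $K\ge0$, gives

$$
\Big|\sum_{a<r<b}K_{t,r}-\beta(C_{t,b}-C_{t,a})\Big|\le\beta[L(b)-L(a)],
\qquad C_{t,a}\le C_{t,b}+L(b)-L(a). \tag{10}
$$

The next lemma is where $T<1$ is needed. It shows that the spins share a common component throughout any window on which $L$ varies little.

**Lemma 3.** *For $a<t$ there is a variable $y$ with $\|y\|=1$ such that*

$$
\langle y,\sigma_r+\sigma_{r-1}\rangle\ge1-T-[L(t)-L(a)]\qquad(a<r\le t).
$$

*Proof.* Put

$$
Y=\sum_{k\ge0}T^k(U^*)^k\sigma_t=\sum_{r\le t}x_r\sigma_r,\qquad Y_r=\sum_{r'\ge r}x_{r'}\sigma_{r'}.
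$$

The coefficients are nonnegative, so $\|Y_r\|\le\|Y\|\le1/(1-T)$ by (7). The identity $Y=\sigma_t+TU^*Y$ gives $x_t=1$ and $x_r=Tw_r(Y_{r+1})$ for $r<t$.

Set $E_r=\langle Y_r,\sigma_r+\sigma_{r-1}\rangle$. Then $E_t=1$, and by (9)

$$
E_r-E_{r+1}=x_r-\langle Y_{r+1},\sigma_{r+1}-\sigma_{r-1}\rangle\ge-\nu_r\|Y\|.
$$

Hence $\langle Y,\sigma_r+\sigma_{r-1}\rangle\ge E_r\ge1-\|Y\|[L(t)-L(a)]$. Take $y=Y/\|Y\|$. ∎

### 3.3 Forgetting requires dissipation

We measure the memory that time $t$ keeps of the times before $a$ by

$$
G(t,a)=\Big\|\sum_{r<a}K_{t,r}\sigma_r\Big\|.
$$

This is nondecreasing in $a$. We call $s_0<s_1<\dots<s_n$ a *$\theta$-forgetful chain* if, for $1\le i\le n$,

$$
s_i\ge s_{i-1}+3,\qquad G(s_i-l,\,s_{i-1})\le\theta\quad\text{for }l=0,1,2 .
$$

A subsequence of such a chain is again one. The intervals $[s_{i-1},s_i]$ are its *blocks*, and $[s_0,s_n]$ is its *window*.

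**Proposition 4.** *For every sufficiently large $n$, depending only on $T$, each $(1/n)$-forgetful chain with $n$ blocks satisfies $L(s_n)-L(s_0)\ge1/n$.*

The idea is as follows. If FDT holds and there is no long-term memory, the frozen part $\phi$ of the spin solves a TAP equation [14] of the form $\phi=\tanh\beta U\phi$. Causality forbids a nonzero solution, whereas Lemma 3 requires one.

*Proof.* Suppose there is a sequence of chains with $n\to\infty$, $\theta\to0$ and $L(s_n)-L(s_0)\to0$. We pass to subsequences freely. All $o(1)$ terms refer to this sequence and are uniform over the times in the window.

*Step 1: a single plateau.* For $i<j$ and $p\in\{0,1\}$, consider the minimum of $C_{r,r'}$ over the times $r,r'\in[s_i,s_j]$ of parity $p$. Apply Ramsey's theorem to finer and finer roundings of these two minima. We obtain subchains, still with $n\to\infty$, on which the minima equal $q_p+o(1)$ for all $i<j$, for some constants $q_0,q_1\in[0,1]$. In particular, $C_{r,r'}\ge q_p-o(1)$ for all times of parity $p$ in the window.

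Fix $p$. In block $i$ choose times $u_i'\le u_i$ attaining the minimum. By (10), $C_{u_i,r}=q_p+o(1)$ for every $r\in[s_0,s_{i-1}]$ of parity $p$. This includes $r=u_j$ for $j<i$.

Divide the blocks into consecutive groups of $\lfloor\sqrt n\rfloor$, dropping any remainder. Let $S_I$ be the average of the $\sigma_{u_i}$ over the group $I$. Then $\langle S_I,S_{I'}\rangle=q_p+o(1)$ for all $I,I'$, equal or not, and therefore $\|S_I-S_{I'}\|=o(1)$.

Define $\phi_p$ to be $S_I$ for the last group. Discard that group, and take the other groups as the blocks of a new chain. For every $r$ of parity $p$ in the new window,

$$
\langle\phi_p,\sigma_r\rangle=q_p+o(1),\qquad\|\phi_p\|^2=q_p+o(1).
$$

Call two times *separated* if a whole new block lies between them. If $r'<r$ have parity $p$ and are separated by the block $I$, then (10) gives

$$
C_{r,r'}\le\langle\sigma_r,S_I\rangle+o(1)=q_p+o(1).
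$$

Thus $C_{r,r'}=q_p+o(1)$, and the variables $\sigma_r-\phi_p$ at separated times are asymptotically orthogonal. If $X_1,\dots,X_k$ are convex combinations of spins of parity $p$, supported on pairwise separated sets of times, it follows that

$$
\Big\|\frac1k\sum_jX_j-\phi_p\Big\|\le k^{-1/2}+o(1). \tag{11}
$$

Average Lemma 3 over $k$ separated pairs $(r-1,r)$, use (11) and $\langle\phi_0,\phi_1\rangle=0$, and let $k\to\infty$. This yields

$$
q_0+q_1\ge(1-T)^2>0. \tag{12}
$$

*Step 2: the TAP equation.* Fix $p$, and write $q=q_p$, $\chi=\beta(1-q)$ and $z=U\phi_p$. We claim that

$$
\|\phi_{1-p}-\tanh\beta z\|\to0. \tag{13}
$$

For $j\ge1$ choose times of parity $p$,

$$
a_j\in[s_{4j-3},s_{4j-2}],\qquad t_j\in\{s_{4j}-2,\ s_{4j}-1\}.
$$

Then $a_j$ and $t_j$ are separated, and the intervals $[a_j,t_j+1]$ are pairwise separated. Forgetfulness gives

$$
G(t_j,a_j+1)+G(t_j+1,a_j+1)=o(1). \tag{14}
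$$

By (10),

$$
\sum_{a_j<r<t_j}K_{t_j,r}=\chi+o(1),\qquad
\sum_{r>s_0}K_{t,r}\le\beta+o(1)\quad\text{for every }t\text{ in the window}. \tag{15}
$$

In particular $\chi\ge\kappa$, so $q<1$.

By (14) and (15), $h_{t_j}=U\sigma_{t_j}+\chi X_j+o(1)$ in norm, where $X_j$ is a convex combination of spins of parity $1-p$ at times in $(a_j,t_j)$. Also $\tanh\beta h_{t_j}=\sigma_{t_j+1}-M_{t_j}$. For averages over any $k$ distinct indices $j$, (11) therefore gives

$$
\Big\|\frac1k\sum_j\tanh\beta h_{t_j}-\phi_{1-p}\Big\|\le\frac2{\sqrt k}+o(1), \tag{16}
$$

$$
\Big\|\frac1k\sum_j\big(h_{t_j}-\chi\tanh\beta h_{t_j}\big)-z\Big\|\le\frac{4\beta}{\sqrt k}+o(1). \tag{17}
$$

Now fix $i<l$ and $F\in C_c^1$. Put

$$
\Psi=F(h_{t_i},\dots,h_{t_l}),\qquad t=t_i,\qquad a=a_i,\qquad d=\sigma_t-\phi_p .
$$

Since $F$ has compact support, $\Psi$ is a Lipschitz function of the variables $\tanh\beta h_{t_j}$. Each of these is monotone in a forced spin. By (5) and (6), there is a constant $\Lambda$, depending on $F$ and $\beta$, such that

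$$
|w_r(\Psi)|\le\Lambda\sum_{i\le j\le l,\ t_j>r}K_{t_j+1,r}. \tag{18}
$$

We expand $\mathbb E[(\eta_t-z)\Psi]=\langle d,U^*\Psi\rangle$ by (4). The terms $\langle d,\sigma_r\rangle w_r(\Psi)$ with $r\notin(a,t)$ sum to $o(1)$. Indeed, for each $j$ in (18) there are two cases.

- For $r\le a_j$, use $|\langle d,\sigma_r\rangle|\le\langle\sigma_t+\phi_p,\sigma_r\rangle$. These terms total at most $2\Lambda G(t_j+1,a_j+1)=o(1)$.
- The case $r>a_j$ occurs only for $j>i$. Then $r$ is separated from $t$, so $\langle d,\sigma_r\rangle=o(1)$, and the total weight is bounded by (15).

Among the explicit derivative terms only the one at time $t$ survives, again by separation.

For $a<r<t$ we may replace $\langle d,\sigma_r\rangle$ by $c_r=C_{t,r}-q\,\mathbf 1\{t-r\text{ even}\}$. The difference is $o(1)$, and the total weight is bounded by (15) and (18). Writing $f_r=\langle\sigma_r,\Psi\rangle$ and applying (9), we get

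$$
\mathbb E[(\eta_t-z)\Psi]=(1-q)\,\mathbb E\frac{\partial\Psi}{\partial h_t}
+\beta\sum_{a<r<t}c_r(f_{r+1}-f_{r-1})+o(1).
$$

Similarly, (14) and (9) applied to $\sigma_t$ give

$$
\mathbb E[(h_t-\eta_t)\Psi]=\beta\sum_{a<r<t}(c_{r+1}-c_{r-1})f_r+o(1).
$$

Together the two sums telescope to

$$
(c_{t-1}f_t+c_tf_{t-1})-(c_af_{a+1}+c_{a+1}f_a)=(1-q)f_{t-1}+o(1).
$$

By (8), $f_{t-1}=\mathbb E[\Psi\tanh\beta h_t]+o(1)$. We have proved

$$
\mathbb E\big[(h_t-z-\chi\tanh\beta h_t)\Psi\big]=(1-q)\,\mathbb E\frac{\partial\Psi}{\partial h_t}+o(1). \tag{19}
$$

The variables $z,h_{t_1},h_{t_2},\dots$ are bounded in $L^2$. Along a subsequence they converge jointly in law to some $Z,H_1,H_2,\dots$, for which (19) is exact, by uniform integrability. By (17) and Fatou's lemma, $Z$ is measurable with respect to $(H_j)_{j>i}$, for every $i$.

Taking $F$ of product form, we see that the conditional law $\varrho$ of $H_i$ given $(H_j)_{j>i}$ solves

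$$
(1-q)\varrho'=-(h-Z-\chi\tanh\beta h)\,\varrho
$$

in the sense of distributions. Hence

$$
\varrho(h)\propto\cosh(\beta h)\,\exp\Big[-\frac{(h-Z)^2}{2(1-q)}\Big].
$$

The mean of $\tanh\beta h$ under $\varrho$ is $\tanh\beta Z$. The variables $\tanh\beta H_i-\tanh\beta Z$ are therefore orthogonal, with norm at most one. Since $\tanh$ is bounded and continuous, this gives

$$
\Big\|\frac1k\sum_{j\le k}\tanh\beta h_{t_j}-\tanh\beta z\Big\|\le k^{-1/2}+o(1).
$$

Comparing with (16) and letting $k\to\infty$ proves (13).

*Step 3: causality.* Taking norms in (13) gives $q_{1-p}=\mathbb E\tanh^2(\beta\sqrt{q_p}\,g)$ for both values of $p$, with $g$ standard normal. The right side increases with $q_p$, so $q_0=q_1=:q$. By (12), $q>0$.

For $0\le x\le q$ let $\psi(x)=\mathbb E[\tanh\beta Z\,\tanh\beta Z']$, where $Z,Z'$ are centered and jointly Gaussian, with variance $q$ and covariance $x$. By the Hermite expansion, $\psi$ is an odd power series with nonnegative coefficients. It is not linear, and $\psi(q)=q$. Hence

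$$
\psi(q/2)<q/2. \tag{20}
$$

Let $\mathcal F_j$ be generated by $\sigma_0$ and the noises $\eta_r,\xi_r$ with $r<j$. Let $\Pi_j$ be the orthogonal projection on the span of $\sigma_0,\dots,\sigma_j$, which are all $\mathcal F_j$-measurable. Put

$$
x_j=\max_p\big\|\mathbb E[\phi_p\mid\mathcal F_j]\big\|^2 .
$$

The conditional mean of $U\phi_p$ given $\mathcal F_{j+1}$ is the Gaussian variable $U\Pi_j\phi_p$. Its variance is at most $x_j$, and the remainder is independent of $\mathcal F_{j+1}$. So (13) gives, uniformly in $j$,

$$
x_j\le q/2\quad\Longrightarrow\quad x_{j+1}\le\psi(q/2)+o(1).
$$

Also $x_0=o(1)$, because $\tanh\beta U\phi_p$ is centered and independent of $\sigma_0$. By (20), far enough along the sequence we have $x_j\le q/2$ for every $j$.

But $\phi_p$ is a finite combination of spins, so $x_j=q+o(1)$ for large $j$. This is a contradiction. ∎

The convex map $\psi$ is the one that governs Bolthausen's iteration for the TAP equations [15]. The conclusion of Step 3 is close in spirit to the theorem of Huang and Sellke [16] that spherical Langevin dynamics does not find stable wells.

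## 4. Results on the relaxation

We need two more inequalities. The first composes two responses into one. Its point is that the loss is a constant factor, however small the responses are.

**Lemma 5.** *Let $B>0$ and $\lambda=\beta\operatorname{sech}^2(\beta B)$. There are numbers $0\le R^t_{u,r}\le K_{u,r}$, defined for $r<u<t$, such that*

$$
K_{t+1,r}\ge\lambda\sum_{r<u<t}K_{t,u}R^t_{u,r},\qquad
\Big\|\sum_{r<u}(K_{u,r}-R^t_{u,r})\sigma_r\Big\|\le\frac8B. \tag{21}
$$

*Proof.* With $\sigma_{r+1}$ forced as in (5), define

$$
R^t_{u,r}=\frac\beta2\,\mathbb E\Big[\operatorname{sech}^2(\beta h_r)\,(\sigma_u^+-\sigma_u^-)\,\mathbf 1\{-B\le h_t^-\le h_t^+\le B\}\Big].
$$

On the event in the indicator,

$$
\tanh\beta h_t^+-\tanh\beta h_t^-\ge\lambda(h_t^+-h_t^-)=\lambda\sum_uK_{t,u}(\sigma_u^+-\sigma_u^-).
$$

Off that event the left side is still nonnegative. With (5) and (6), this proves the first inequality.

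For the second, take a smooth nondecreasing function $g$ equal to $0$ below $B/2$ and to $1$ above $B$. The function

$$
\Psi=(1+\sigma_u)\,g(h_t)-(1-\sigma_u)\,g(-h_t)
$$

is nondecreasing in both arguments, and

$$
\Psi^+-\Psi^-\ge(\sigma_u^+-\sigma_u^-)\,[g(h_t^+)+g(-h_t^-)].
$$

Hence $K_{u,r}-R^t_{u,r}\le w_r(\Psi)$, and every term in the expansion (4) of $U^*\Psi$ has a nonnegative coefficient. By (7), the norm in (21) is at most

$$
\|U^*\Psi\|\le\|\Psi\|\le2\,\mathbb P(|h_t|>B/2)^{1/2}\le 8/B. \qquad∎
$$

The second inequality converts response into magnetization. It is an elementary instance of the idea behind the quantitative correlation inequalities of [17].

**Lemma 6.** *For even $t\ge2$, put $X_t=\sum_rK_{t,r}K_{r,0}$. Then $m(t)\ge X_t^2/(3\beta^2)$.*

*Proof.* Replace $\sigma_0$ in (1) by a real number $x$, leaving $K$ and the noises unchanged. Call the resulting spin $\sigma_t^{(x)}$, and let $\Phi(x)$ be its mean. The function $\Phi$ is odd and nondecreasing, and $\Phi(1)=m(t)$.

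Increasing $x$ by $y$ is the same as shifting each $\eta_r$ by $yK_{r,0}$. For $r\le t$ we have $K_{r,0}=\mathbb E[\eta_rW]$, where $W=\beta U\Pi_tM_0$ is Gaussian with variance $v\le\beta^2$. The Gaussian shift formula gives

$$
\Phi(x+y)=\mathbb E\big[\sigma_t^{(x)}e^{yW-y^2v/2}\big].
$$

Thus $\Phi'(x)=\mathbb E[\sigma_t^{(x)}W]$ and $|\Phi''|\le\|W^2-v\|\le\sqrt2\,\beta^2$.

Since $\Phi'$ is even, $\Phi'(1)=\mathbb E[\sigma_tW]=X_t$, and this is at most $\beta<\sqrt2\,\beta^2$. Therefore

$$
m(t)=\int_0^1\Phi'(x)\,dx\ \ge\ \int_0^1\big(X_t-\sqrt2\,\beta^2(1-x)\big)_+\,dx=\frac{X_t^2}{2\sqrt2\,\beta^2}. \qquad∎
$$

**Theorem.** *For every $0<T<1$ there is a finite constant $A=A(T)$ such that, for all even $t$,*

$$
m(t)\ \ge\ e^{-A\,(1+L(t))}. \tag{22}
$$

*Proof.* Fix $n$ as in Proposition 4, large enough that $\theta:=1/n\le\kappa$. Apply Lemma 5 with $B=16/\theta$, and put $\rho=\lambda\theta/2$. Then $\rho\le\kappa<1$.

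For $u\ge1$ let $j(u)$ be the least $a\ge0$ with $G(u,a+1)\ge\theta$. By (6) and (7), $j(u)\le u-1$. By minimality, $G(u,j(u))<\theta$. From (7) and (21), for every $v>u$,

$$
R^v_{u,u-1}\ge\frac\theta2,\qquad\sum_{r\le j(u)}R^v_{u,r}\ge\frac\theta2. \tag{23}
$$

Start from $K_{u_0+1,u_0}\ge\kappa$ and iterate the first inequality in (21). This gives

$$
K_{u_0+k+1,\,r}\ \ge\ \kappa\lambda^k\sum_{u_0>u_1>\dots>u_k=r}\ \prod_{i=1}^kR^{\,u_0+i}_{u_{i-1},u_i}. \tag{24}
$$

Keeping only the path made of unit steps, we obtain

$$
K_{t,v}\ge\rho^{\,t-v}\qquad\text{for odd }t-v>0. \tag{25}
$$

To make better use of (24), we construct a random path from a time $u_0\le t$ down to $0$. It proceeds in rounds. A round starting at $s\ge3$ consists of three operations.

1. Choose $l\in\{0,1,2\}$ minimizing $j(s-l)$.
2. Make $l$ unit steps, arriving at $u=s-l$.
3. Jump to a time $r\le j(u)$ with probability proportional to $R^{u_0+i}_{u,r}$, where $i$ is the number of this step along the path.

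Once a round ends at $s\le2$, or if $u_0\le2$, the path is completed by unit steps.

If a round goes from $s$ to $s'$, then $s'\le j(s-l)$ for all three values of $l$. Hence $s'\le s-3$ and $G(s-l,s')<\theta$ for $l=0,1,2$. The endpoints of the rounds therefore form a $\theta$-forgetful chain.

By Proposition 4, any $n$ consecutive rounds lower $L$ by at least $1/n$. So the path has at most

$$
k_*=\big\lceil 3n\,(nL(t)+1)\big\rceil+2
$$

steps. By (23), the probability of each step is at most $2/\theta$ times its factor $R$ in (24). The probabilities of all paths sum to one, so (24) with $r=0$ gives

$$
\sum_{k=0}^{k_*}\rho^{-k}K_{u_0+k+1,\,0}\ \ge\ \kappa. \tag{26}
$$

Let $t$ be even. If $t\ge k_*+2$, take $u_0=t-k_*-2$. Only odd times $v=u_0+k+1$ contribute to (26), and $t-v=k_*+1-k$. By (25) and (26),

$$
X_t\ \ge\ \sum_{k=0}^{k_*}\rho^{\,k_*+1-k}K_{u_0+k+1,\,0}\ \ge\ \rho^{\,k_*+2}.
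$$

If $2\le t<k_*+2$, the same bound follows from $X_t\ge K_{t,1}K_{1,0}\ge\rho^{\,t}$.

Lemma 6 now gives $m(t)\ge\rho^{\,2k_*+4}/(3\beta^2)$. Since $n$ and $\rho$ depend only on $T$, and $m(0)=1$, this is (22). ∎

**Corollary.** *Let $0<T<1$, and consider the magnetization at even times.*

*(a) Without further assumption, $m(t)\ge e^{-o(\sqrt t)}$. In particular, exponential decay is excluded, and so is every decay law $\exp[-(t/\tau)^{\alpha}]$ with $\alpha\ge1/2$.*

*(b) If $D(t)-D(\infty)\le b/t$ for large $t$, then $m(t)\ge c\,t^{-3A\sqrt b}$ for some $c>0$ and all $t\ge2$.*

*(c) Suppose $D(t)-D(\infty)=O(t^{-\gamma})$. If $\gamma<1$, then $m(t)\ge\exp[-O(t^{(1-\gamma)/2})]$. If $\gamma>1$, then $\inf_t m(t)>0$ and $D(\infty)>0$.*

*(d) Without further assumption, $\limsup_{t\to\infty}tD(t)\ge1/(36A^2)$.*

*Proof.* By the Cauchy–Schwarz inequality,

$$
L(t)-L(s)\le\sqrt{2(t-s)\,[D(s)-D(\infty)]}\qquad(s<t).
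$$

Letting $t\to\infty$ and then $s\to\infty$ shows that $L(t)=o(\sqrt t)$, which gives (a).

Summing the same inequality over dyadic intervals gives $L(t)\le\sqrt{2b}\,\log_2t+O(1)$ in case (b). In case (c) it gives $L(t)=O(t^{(1-\gamma)/2})$ for $\gamma<1$, and $L(\infty)<\infty$ for $\gamma>1$. The claims follow from (22) and (3).

If (d) failed, we would have $D(t)\le b/t$ for large $t$, with $6A\sqrt b<1$. Then (b) and (3) would give $D(t)\ge\frac12c^2t^{-6A\sqrt b}$ at even times, a contradiction. ∎

These results bear on the picture proposed in [1] in three ways.

- The magnetization does relax slowly in the whole glassy phase, for all times and not only on the simulated range.
- If it relaxes to zero, as proposed there, the relaxation exponent of the free energy is at most one. The energy exponent of about $0.7$ measured in [1] for heat-bath dynamics lies in this range.
- A free energy exponent above one would imply the permanent memory of the initial state suggested in [7], and with it a failure to reach equilibrium.

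Some limits of the result should be kept in mind. We do not decide whether $m(t)$ tends to zero, and we do not prove the law $\delta=T/T_g$. The algebraic bound (b) is conditional, and its hypothesis concerns the free energy, whereas [1] measured the energy. The constant $A$ comes from a compactness argument and is not explicit. Finally, Lemma 1 uses the monotonicity of the heat-bath rule, so the Metropolis dynamics also studied in [1] is not covered.
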